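\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rn}{\mathfrak{r}_n}
\newcommand{\one}{\mathbf{1}}
\newcommand{\BV}{\mathrm{BV}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{On the weak order of the integrated variance scheme\\ for the rough Heston model}
\author{Claude}
\date{Autonomous unpublished manuscript}

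\begin{document}
\maketitle

\begin{abstract}
Richard, Tan and Yang proved that an explicit Euler scheme for the integrated variance formulation of the rough Heston model converges in law, without a rate. We find the order of this scheme for every Hurst index $H\in(-\frac12,\frac12)$. With $\alpha=H+\frac12$ and time step $h$, the error for measurable payoffs of the asset price at finitely many dates is a multiple of $h^{\alpha}$, up to a uniform remainder $O(h^{\min(1,\alpha+\alpha^2)})$. Outside one degenerate configuration of the parameters, the order in total variation is therefore exactly $H+\frac12$. Averaging the kernel over the time steps removes the leading term. The exponent $\alpha+\alpha^2$ comes from the running maximum used in the scheme, and we prove that it is sharp.

\medskip
\noindent\textbf{MSC2020 subject classification:} 60H20, 65C30, 45D05, 91G60.
\end{abstract}

\section{Introduction}

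Rough volatility models have been studied intensively since the empirical work \cite{GJR}. Among them, the rough Heston model of El Euch and Rosenbaum \cite{ER} stands out by its affine structure. In terms of the asset price $S$ and the integrated variance $X$, it reads
\begin{equation}\label{eq:model}
S_t=S_0\exp\Big(\rho M_t+\sqrt{1-\rho^2}M^\bot_t-\tfrac12X_t\Big),\qquad
X_t=V_0t+\int_0^tK(t-s)\big(\theta s-\lambda X_s+\nu M_s\big)\,ds,
\end{equation}
where $M$ and $M^\bot$ are orthogonal continuous martingales, each with bracket $X$, and
\begin{equation}\label{eq:frac}
K(t)=t^{\alpha-1}/\Gamma(\alpha),\qquad \alpha=H+\tfrac12 .
\end{equation}
This formulation remains meaningful in the hyper-rough range $H\in(-\frac12,0]$, where there is no spot variance \cite{AJ,JR}.

Richard, Tan and Yang \cite{RTY} introduced an explicit Euler scheme for \eqref{eq:model}. Its approximation of $X$ can decrease, so the bracket of the martingales is taken to be the running maximum of that approximation. They proved convergence in law for square integrable kernels \cite[Theorem 2.3]{RTY}. The proof is by compactness and gives no rate.

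Our objective is to find the rate. For the kernel \eqref{eq:frac}, any $\alpha\in(0,1)$ and $|\rho|<1$, we show that the scheme with time step $h$ satisfies
\begin{equation}\label{eq:intro}
\E\big[\varphi(S^n_{T_1},\dots,S^n_{T_d})\big]-\E\big[\varphi(S_{T_1},\dots,S_{T_d})\big]
=c(\varphi)\,h^{\alpha}+O\big(h^{\min(1,\,\alpha+\alpha^2)}\big),
\end{equation}
uniformly over measurable payoffs with a given linear growth bound. This is an expansion of the type proved for diffusions in \cite{TT,BT}. The functional $c$ is not zero, except possibly when both $\rho=0$ and $\theta=\lambda V_0$. If the values of $K$ in the scheme are replaced by its averages over the time steps, the first term disappears, and we show that the order $\min(1,\alpha+\alpha^2)$ is then optimal. This variant has order one if and only if $H\ge(\sqrt5-2)/2\approx0.118$.

Weak rates are known when the volatility is a function of a Gaussian Volterra process \cite{BHT,Gas,FSW,AK}, and for equations with smooth coefficients and regular kernels, see e.g.\ \cite{DYJ}. These results do not cover \eqref{eq:model}, for which even pathwise uniqueness of the spot variance fails \cite{Hub,Neu}. For the rough Heston model, \cite{AJEE,BB} bound the weak error caused by a change of kernel in continuous time, and \cite{WCZ} bounds the weak error of an integer-valued autoregressive approximation. These works rely on a transform formula for the approximating model. Abi Jaber and Attal \cite{AJA} prove convergence in law, without a rate, for an implicit scheme which is monotone by construction. We know of no earlier rate for the integrated variance scheme of \cite{RTY}.

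We also use transforms, following \cite{AJLP,AJ,AJEE,BB}. The difficulty is that the running maximum destroys the affine structure, so that the scheme has no transform formula. We show that the defect in the formula is a linear functional of the drawdown, that is, of the distance between the scheme and its running maximum. We then describe each drawdown exactly: it is started by a single Gaussian variable, and its length is the number of terms of an increasing sequence of thresholds which this variable exceeds. This description is a quantitative counterpart of Alfonsi's result \cite{Alf} that completely monotone kernels preserve nonnegativity. It shows that a drawdown lasts for a time of order at most $h^\alpha$ and has depth of order at most $h^{\alpha+\alpha^2}$. A change of measure with bounded entropy gives the matching lower bound.

Section \ref{sec:results} presents the scheme and the results, and Section \ref{sec:examples} applies them to some options. The proofs are in Section \ref{sec:proofs}.

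\section{Weak error of the integrated variance scheme}\label{sec:results}

We fix $T>0$ and write $\kappa(t):=\int_0^tK(s)\,ds$.

\begin{assumption}\label{ass}
The kernel $K$ is completely monotone on $(0,\infty)$, integrable near $0$ and not identically zero. There is a constant $C_K$ such that $\kappa(t)\le C_K\,tK(t)$ for all $t\in(0,2T]$.
\end{assumption}

\begin{remark}
The assumption holds for $K(t)=Ct^{H-1/2}e^{-\beta t}$ with $H\in(-\frac12,\frac12]$ and $\beta\ge0$, for every nonzero bounded completely monotone kernel, and for finite sums of such kernels. Square integrability is not required.
\end{remark}

\subsection{The model and the discrete-time scheme}

Let $S_0,V_0,\theta,\nu>0$, $\lambda\ge0$ and $\rho\in[-1,1]$. A weak solution of \eqref{eq:model} consists of a continuous non-decreasing adapted process $X$ and two orthogonal continuous martingales $M,M^\bot$, starting from $0$ and with bracket $X$, for which \eqref{eq:model} holds. For a completely monotone and locally integrable kernel, a weak solution exists and is unique in law; see \cite[Theorems 2.2, 2.5, 2.13 and Section 7]{AJ}. We set $Y:=\log S$.

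Let $h:=T/n$ and $t_k:=kh$. We consider two choices of weights $(w_j)_{j\ge1}$:
\[
w_j=hK(t_j)\quad\text{(point weights)},\qquad\qquad w_j=\int_{t_{j-1}}^{t_j}K(s)\,ds\quad\text{(averaged weights)}.
\]
Given independent standard Gaussian variables $(\xi_k,\xi_k^\bot)_{k\ge1}$, the scheme is
\begin{equation}\label{eq:scheme}
\begin{split}
X^n_{t_k}&=V_0t_k+\sum_{i=0}^{k-1}w_{k-i}\big(\theta t_i-\lambda\Xb^n_{t_i}+\nu M^n_{t_i}\big),\qquad \Xb^n_{t_k}=\max_{0\le i\le k}X^n_{t_i},\\
(M^n_{t_k},M^{n\bot}_{t_k})&=\sum_{i=1}^k\sqrt{\Xb^n_{t_i}-\Xb^n_{t_{i-1}}}\;(\xi_i,\xi_i^\bot),\\
Y^n_{t_k}&=Y_0-\tfrac12\Xb^n_{t_k}+\rho M^n_{t_k}+\sqrt{1-\rho^2}M^{n\bot}_{t_k},\qquad S^n_{t_k}=\exp(Y^n_{t_k}),
\end{split}
\end{equation}
with linear interpolation between grid points. With point weights, this is the scheme of \cite{RTY} on a uniform grid. Averaged weights are used for instance in \cite{AJA}.

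\subsection{The error expansion and its optimality}

The results are expressed in terms of
\[
\eps:=\kappa(h),\qquad b_n:=\kappa(T)-\sum_{j=1}^nw_j,\qquad \rn:=h+\eps\,\kappa(\eps).
\]
For averaged weights $b_n=0$. For the kernel \eqref{eq:frac} with $\alpha\in(0,1)$, one has $\rn\asymp h^{\min(1,\alpha+\alpha^2)}$. For this kernel and point weights, the Euler--Maclaurin formula gives
\begin{equation}\label{eq:zeta}
b_n=\frac{|\zeta(1-\alpha)|}{\Gamma(\alpha)}\,h^\alpha+O(h),
\end{equation}
where $\zeta$ is the Riemann zeta function.

We fix $d\ge1$, $\delta>0$ and dates $0=T_0<T_1<\dots<T_d\le T$ with $T_j-T_{j-1}\ge\delta$. In statements involving these dates, $n$ is such that they belong to the grid. We write $\mathbf S=(S_{T_j})_{1\le j\le d}$, and similarly for the other processes.

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass} hold, and take either choice of weights.

\noindent$(i)$ The processes $(S^n,X^n)$ converge in law to $(S,X)$ in $C([0,T],\R^2)$.

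\noindent$(ii)$ For every $\varphi\in C_c^\infty(\R^{2d})$, there is a number $c_\varphi$ such that
\[
\E[\varphi(\mathbf Y^n,\mathbf X^n)]-\E[\varphi(\mathbf Y,\mathbf X)]=c_\varphi b_n+O(\rn).
\]
$(iii)$ Let $|\rho|<1$. There are positive constants $\eta,C,n_0$, depending on the dates only through $d$ and $\delta$, and a signed measure $\mu$ on $(0,\infty)^d$ which does not depend on $n$, with the following property. For all $n\ge n_0$ and all Borel functions with $|\varphi(s)|\le\sum_{j=1}^d(s_j^{1+\eta}+s_j^{-\eta})$, one has $\int|\varphi|\,d|\mu|\le C$ and
\[
\Big|\E[\varphi(\mathbf S^n)]-\E[\varphi(\mathbf S)]-b_n\int\varphi\,d\mu\Big|\le C\,\rn .
\]
\end{theorem}

The measure $\mu$ is given in Section \ref{sec:end} through its Fourier transform. The next theorem provides the lower bounds.

\begin{theorem}\label{thm:sharp}
$(i)$ Let Assumption \ref{ass} hold with $K$ unbounded. Suppose that $|\rho|<1$ and $(\rho,\theta-\lambda V_0)\neq(0,0)$. For point weights, one has $\mu\ne0$ and
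\[
d_{\mathrm{TV}}(\mathbf S^n,\mathbf S)\sim\tfrac12\,|\mu|\big((0,\infty)^d\big)\,b_n\asymp\int_0^hK(s)\,ds .
\]
$(ii)$ Let $K$ be the kernel \eqref{eq:frac} with $\alpha\in(0,1)$. For either choice of weights,
\[
\max_{k\le n}\E\big[\Xb^n_{t_k}-X^n_{t_k}\big]\asymp h^{\alpha+\alpha^2}.
\]
$(iii)$ Let $K$ be as in $(ii)$. Suppose either that $\alpha+\alpha^2<1$, or that $\alpha+\alpha^2>1$ and $\theta\ne\lambda V_0$. For averaged weights and all sufficiently small $\delta>0$,
\[
\max_{\delta\le t_k\le T}\big|\E[\log S^n_{t_k}]-\E[\log S_{t_k}]\big|\asymp h^{\min(1,\,\alpha+\alpha^2)} .
\]
\end{theorem}

\begin{remark}
The constants depend on $d$, so we obtain no rate for continuously monitored payoffs. Payoffs are required to be smooth if they involve $X$ or if $|\rho|=1$. The convergence results of \cite{RTY} also cover non-uniform grids, some kernels which are not completely monotone, and a second scheme based on the spot variance. We do not treat these.
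\end{remark}

\section{Examples}\label{sec:examples}

In this section $K$ is the kernel \eqref{eq:frac}, with $\alpha\in(0,1)$.

\subsection{Options on the asset}

For $|\rho|<1$, Theorem \ref{thm:main}$(iii)$ covers calls, puts and digital options, as well as Asian, lookback and barrier options with fixed monitoring dates. Let $\Pi_n$ be the price of such an option under the scheme of \cite{RTY}. By \eqref{eq:zeta}, it satisfies \eqref{eq:intro}. Hence the extrapolated price $(2^\alpha\Pi_{2n}-\Pi_n)/(2^\alpha-1)$ has error $O(h^{\min(1,\alpha+\alpha^2)})$. Averaged weights give the same bound without extrapolation. For the value $H=0.1$ used in the simulations of \cite{RTY}, either modification raises the order from $0.6$ to $0.96$.

\subsection{The variance swap}

For the variance swap, the leading coefficient is explicit. We show in Section \ref{sec:end} that, with point weights,
\begin{equation}\label{eq:swap}
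\E[X^n_T]-\E[X_T]=(\lambda V_0-\theta)\,\frac{|\zeta(1-\alpha)|}{\Gamma(\alpha)}\Big(\sum_{k\ge0}\frac{(k+1)(-\lambda)^kT^{k\alpha+1}}{\Gamma(k\alpha+2)}\Big)h^\alpha+O\big(h^{\min(1,\alpha+\alpha^2)}\big).
\end{equation}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:sharp}}\label{sec:proofs}

Assumption \ref{ass} is in force, and $n$ is sufficiently large. The positive constants $c,C,N$ may change from line to line, and depend only on the model, $T$, $d$ and $\delta$.

\subsection{Estimates on the discrete kernel}

Let $W_r:=w_1+\dots+w_r$. Both sequences of weights are non-increasing and satisfy
\begin{equation}\label{eq:w0}
\int_{t_j}^{t_{j+1}}K\le hK(t_j)\le w_j\le\int_{t_{j-1}}^{t_j}K .
\end{equation}
Together with Assumption \ref{ass} and the concavity of $\kappa$, this gives
\begin{equation}\label{eq:w}
c\eps\le w_2\le w_1\le\eps,\qquad t_rK(t_r)\le W_r\le\kappa(t_r),\qquad ch\le\eps\le Ch^{1/C_K},\qquad \eps^2\le C\rn .
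\end{equation}

Functions on $[0,T)$ are extended by zero to negative times. We put $K_h:=\sum_{j\ge1}w_j\delta_{t_j}$. For a right-continuous function $F$ of bounded variation, $\|F\|_\BV$ is the total mass of $|dF|$, including the atom at $0$.

We will use Gr\"onwall's lemma in the following form: if $y$ is bounded and $0\le y\le\phi+A\,K_h*y$, then $\|y\|_q\le C_A\|\phi\|_q$ for $q\in\{1,\infty\}$. To see this, use the weight $e^{-\sigma s}$ and note that $\sum_{j\le n}w_je^{-\sigma t_j}\le\int_0^TK(t)e^{-\sigma t}dt\le1/(2A)$ for large $\sigma$. The same holds with $K$ in place of $K_h$.

The first lemma goes back to Kaluza \cite{Kal} and Horn \cite{Horn}.

\begin{lemma}\label{lem:renewal}
There are numbers $w_2/w_1=p_1\ge p_2\ge\dots\ge0$ such that, for bounded $y$ and $\phi$,
\begin{equation}\label{eq:renewal}
y=K_h*\phi\quad\Longleftrightarrow\quad y(s)=\sum_{j\ge1}p_j\,y(s-t_j)+w_1\phi(s-h)\ \text{ for all }s .
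\end{equation}
Moreover, $P_r:=1-\sum_{j\le r}p_j$ satisfies $0\le P_r\le w_1/W_{r+1}$ for $r\ge0$.
\end{lemma}

\begin{proof}
By Bernstein's theorem, $u_j:=w_{j+1}/w_1=\int x^jm(dx)$ for a probability measure $m$ on $[0,1]$. On $L^2(m)$, let $A$ be multiplication by $x$, let $\Pi_0$ be the orthogonal projection on the constants, and let $\Pi:=\mathrm{Id}-\Pi_0$. Define
\[
p_j:=\langle1,(A\Pi)^{j-1}A1\rangle=\big\langle A^{1/2}1,(A^{1/2}\Pi A^{1/2})^{j-1}A^{1/2}1\big\rangle .
\]
This sequence is nonnegative and non-increasing, because $0\le A^{1/2}\Pi A^{1/2}\le\mathrm{Id}$. Insert $\Pi+\Pi_0$ between the factors in $u_j=\langle1,A^j1\rangle$, and sort the terms by the first occurrence of $\Pi_0$. This gives $u_j=\sum_{i=1}^jp_iu_{j-i}$ for $j\ge1$. Equivalently,
\[
\Big(1-\sum_{j\ge1}p_jz^j\Big)\sum_{j\ge0}u_jz^j=1,\qquad0\le z<1 .
\]
This proves \eqref{eq:renewal} and $P_r\ge0$. Dividing by $1-z$ gives $\sum_{i=0}^rP_iu_{r-i}=1$, hence $P_rW_{r+1}\le w_1$.
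\end{proof}

The next lemma is a discrete analogue of an estimate used in \cite{AJEE}. The point is that its constant does not depend on the size of $a$.

\begin{lemma}\label{lem:stab}
Let $a,\phi$ be bounded complex functions with $\Re a\le A$, where $A\ge0$, and $\eps\|a\|_\infty^2\le1$. Let $q\in\{1,\infty\}$.

\noindent$(i)$ If $y=K_h*(\phi+ay)$, then $\|y\|_q\le C_A\|\phi\|_q$. If $a$ and $\phi$ are real, then also $\|y_+\|_\infty\le C_A\|\phi_+\|_\infty$.

\noindent$(ii)$ If $y=\phi+K_h*(ay)$, then $\|y\|_q\le C_A(1+\|a\|_\infty)\|\phi\|_q$.
\end{lemma}

\begin{proof}
Write the equation in $(i)$ in the form \eqref{eq:renewal}. The coefficient of $y(s-h)$ is $p_1+w_1a(s-h)$. Since $p_1\ge c$,
\[
|p_1+w_1a|\le p_1+w_1\Re a+\frac{w_1^2|a|^2}{2p_1}\le p_1+w_1(A+C).
\]
By induction over the cells $[t_j,t_{j+1})$, it follows that $|y|\le\tilde y$, where $\tilde y=K_h*(|\phi|+(A+C)\tilde y)$. Gr\"onwall's lemma gives the first bound. In the real case, $p_1+w_1a\ge p_1-\sqrt\eps\ge0$, so the same argument applies to $y_+$ and $\phi_+$. For $(ii)$, apply $(i)$ to $y-\phi$.
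\end{proof}

\begin{lemma}\label{lem:cons}
The function $\Upsilon_h(t):=\kappa(t)-K_h([0,t])$ satisfies $0\le\Upsilon_h\le\eps$ and $\|\Upsilon_h-b_n\|_1\le h\kappa(T)$. Consequently,
\[
\|(K-K_h)*F\|_\infty\le\eps\|F\|_\BV,\qquad\|(K-K_h)*F-b_nF\|_1\le h\kappa(T)\|F\|_\BV .
\]
For point weights, $\frac13(\eps-hK(T))\le b_n\le\eps$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:w0}, and $b_n=\Upsilon_h(T)$. For $t\in[t_r,t_{r+1})$ with $r<n$,
\[
\Upsilon_h(t)-b_n=\int_{t_r}^tK-\sum_{j=r+1}^n\Big(\int_{t_{j-1}}^{t_j}K-w_j\Big).
\]
By \eqref{eq:w0}, both terms lie between $0$ and $\int_{t_r}^{t_{r+1}}K$. This proves the $L^1$ bound. The two consequences follow from $(K-K_h)*F=\Upsilon_h*dF$.

For point weights, $b_n$ is the sum of the nonnegative terms $\int_{t_{j-1}}^{t_j}K-hK(t_j)$. The first of them equals $\eps-hK(h)$. By convexity, the $j$-th is at least $\frac h2(K(t_j)-K(t_{j+1}))$, so that $2b_n\ge hK(h)-hK(T)$. Adding the two bounds concludes the proof.
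\end{proof}

\subsection{Estimates on the running maximum}

We write $X_k$ for $X^n_{t_k}$, and likewise for the other components of the scheme, which we run for all $k\ge0$. Let $\Delta$ denote the backward difference, let $\Fc_k:=\sigma(\xi_i,\xi_i^\bot:i\le k)$, and set
\[
v_k:=\Delta\Xb_k,\qquad D_k:=\Xb_k-X_k,\qquad Z_k:=\theta t_k-\lambda\Xb_k+\nu M_k .
\]
The variables $X_k$, $v_k$ and $D_k$ are $\Fc_{k-1}$-measurable. We call $m\ge1$ a \emph{record time} if $D_m=0$. Note that $1$ is a record time, and that $v_k=0$ whenever $D_k>0$.

We need our estimates under a family of measures. For a deterministic real sequence $\gamma$, with $\gamma_k=0$ for $k>n$, let $\P^\gamma$ have density $\exp\sum_k(\gamma_k\Delta M_k-\frac12\gamma_k^2v_k)$ with respect to $\P$. Under $\P^\gamma$, the variables $\xi_k^\gamma:=\xi_k-\gamma_k\sqrt{v_k}$ are standard Gaussian and independent of $\Fc_{k-1}$. With $\Delta M^\gamma_k:=\sqrt{v_k}\,\xi^\gamma_k$ and $M^\gamma_0:=0$,
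\[
\Delta Z_k=\theta h-\lambda_kv_k+\nu\Delta M^\gamma_k,\qquad\lambda_k:=\lambda-\nu\gamma_k .
\]
We always assume that
\begin{equation}\label{eq:gamma}
\lambda_k\le\bar\lambda:=p_1/(2w_1)\quad\text{for all }k .
\end{equation}
By \eqref{eq:w}, $\bar\lambda\ge c/\eps$. In particular, \eqref{eq:gamma} holds if $|\gamma_k|\le2$.

\begin{lemma}\label{lem:draw}
Let $m\ge1$ and $U_m:=-\nu\Delta M_m^\gamma$. On the event that $m$ is a record time, the following holds.

\noindent$(i)$ For all $r\ge1$, $X_{m+r}-X_m\ge\sum_{j=1}^rW_{r-j+1}\Delta Z_{m+j-1}$. Moreover, $\sum_{j\le r}W_j\ge rW_r/2$.

\noindent$(ii)$ There are $\Fc_{m-1}$-measurable thresholds $(\beta_{m,r})_{r\ge1}$ with
\[
\beta_{m,1}\ge\theta h+\bar\lambda v_m,\qquad\beta_{m,r+1}\ge\beta_{m,r}+\theta h/2,
\]
such that, with $L_m:=\#\{r\ge1:\beta_{m,r}<U_m\}$,
\[
X_{m+r}-X_m=W_r(\beta_{m,r}-U_m)\qquad\text{for }1\le r\le L_m+1 .
\]
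In particular, the next record time is $m+L_m+1$.
\end{lemma}

\begin{proof}
$(i)$ One has $\Delta X_k=V_0h+\sum_{i=1}^{k-1}w_{k-i}\Delta Z_i$. By \eqref{eq:renewal}, for $j\ge1$,
\[
\Delta X_{m+j}=\sum_{i=1}^{j-1}p_{j-i}\Delta X_{m+i}+c_{m,j}+w_1\Delta Z_{m+j-1},\qquad
c_{m,j}:=\sum_{i=1}^mp_{m+j-i}\Delta X_i+V_0hP_{m+j-1}.
\]
Applying \eqref{eq:renewal} in the other direction and summing, we get
\begin{equation}\label{eq:restart}
X_{m+r}-X_m=\sum_{j=1}^rW_{r-j+1}\Big(\frac{c_{m,j}}{w_1}+\Delta Z_{m+j-1}\Big).
\end{equation}
Put $\pi_0:=0$ and $\pi_i:=p_{m+j-i}$ for $1\le i\le m$, which is a non-decreasing sequence. At a record time, $X_m-X_{i-1}\ge v_m$ for $1\le i\le m$. Summation by parts therefore gives
\[
c_{m,j}\ge\sum_{i=1}^m(\pi_i-\pi_{i-1})(X_m-X_{i-1})\ge p_jv_m\ge0 .
\]
This proves the first claim. Next, let $\sigma_r:=W_r^{-1}\sum_{j\le r}W_j$. Since
\[
2w_{r+1}\sum_{j\le r}W_j\le\sum_{j\le r}W_j(w_j+w_{j+1})=W_rW_{r+1},
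\]
we have
\begin{equation}\label{eq:sigma}
\sigma_{r+1}-\sigma_r=1-\frac{w_{r+1}\sum_{j\le r}W_j}{W_rW_{r+1}}\ge\frac12 .
\end{equation}
As $\sigma_1=1$, the second claim follows.

$(ii)$ Define
\[
\beta_{m,r}:=-\lambda_mv_m+\theta h\sigma_r+\sum_{j=1}^r\frac{c_{m,j}}{w_1}\,\frac{W_{r-j+1}}{W_r}.
\]
The bound on $\beta_{m,1}$ follows from $c_{m,1}\ge p_1v_m$ and \eqref{eq:gamma}. The ratio $W_r/W_{r+1}$ is non-decreasing in $r$, and hence so is $W_{r-j+1}/W_r$. With \eqref{eq:sigma}, this gives the bound on the increments.

Finally, if none of $m+1,\dots,m+r-1$ is a record time, then $\Delta Z_i=\theta h$ at these indices, and \eqref{eq:restart} reads $X_{m+r}-X_m=W_r(\beta_{m,r}-U_m)$. We conclude by induction on $r$.
\end{proof}

For $k\ge1$, let $\tau_k\ge0$ be such that $k-\tau_k$ is the last record time not exceeding $k$.

\begin{proposition}\label{prop:D}
Under \eqref{eq:gamma}, for all $1\le k\le n$, $z\ge0$ and $q\in[1,\infty)$,
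\[
\P^\gamma[h\tau_k\ge z\eps]\le Ce^{-cz},\qquad\|D_k\|_{L^q(\P^\gamma)}\le C_q\,\eps\kappa(\eps),\qquad\E^\gamma\big[e^{cD_k/\eps}\big]\le2 .
\]
\end{proposition}

\begin{proof}
A centred Gaussian variable $U$ of variance $\sigma^2$ satisfies $\P[U>b+z]\le e^{-bz/\sigma^2}\P[U>b]$ for $b,z\ge0$. Given $\Fc_{m-1}$, the variance of $U_m$ is $\nu^2v_m$, while $\beta_{m,r}\ge cv_m/\eps$. Hence, on $\{D_m=0\}$,
\begin{equation}\label{eq:over}
\P^\gamma[U_m>\beta_{m,r}+z\,|\,\Fc_{m-1}]\le e^{-cz/\eps}\,\P^\gamma[U_m>\beta_{m,r}\,|\,\Fc_{m-1}] .
\end{equation}
Both sides vanish if $v_m=0$.

For $1\le r<k$ and $m=k-r$, Lemma \ref{lem:draw} gives $\{\tau_k=r\}=\{D_m=0,\ U_m>\beta_{m,r}\}$. Set $O_k:=U_m-\beta_{m,r}$ on this event, and $O_k:=0$ on $\{\tau_k=0\}$. Summing \eqref{eq:over} over $r$ yields $\P^\gamma[O_k>z]\le e^{-cz/\eps}$.

Now let $l:=\lceil\eps/h\rceil$, $i\ge1$ and $il\le r<(i+1)l$. Then $\beta_{m,r}\ge\beta_{m,l}+(i-1)\theta\eps/2$, so \eqref{eq:over} gives
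\[
\P^\gamma[\tau_k=r]\le e^{-c(i-1)}\,\P^\gamma[D_{k-r}=0,\ L_{k-r}\ge l].
\]
For $l$ consecutive values of $r$, the events on the right are disjoint. Thus $\P^\gamma[il\le\tau_k<(i+1)l]\le e^{-c(i-1)}$. Since $lh\le C\eps$, this proves the first bound. The other two follow from
\[
D_k=W_{\tau_k}O_k\le\min\big\{\kappa(\eps)(1+h\tau_k/\eps),\ \kappa(T)\big\}\,O_k
\]
and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proposition}\label{prop:tails}
Let $|\gamma_k|\le2$ for all $k$. Then $\E^\gamma[e^{c\Xb_n}]\le C$. Moreover, if $0\le k<l\le n$ and $t_l-t_k\ge\delta$, then
\[
\P^\gamma[\Xb_l-\Xb_k\le z]\le Ce^{-c/z}+Ce^{-c/\eps},\qquad z>0 .
\]
\end{proposition}

\begin{proof}
Let $M^*:=\max_{0\le i\le n}M_i^\gamma$. By \eqref{eq:scheme}, $X_k\le C(1+M^*)+C\sum_{j\le k}w_j\Xb_{k-j}$. The right-hand side is non-decreasing in $k$, so it also bounds $\Xb_k$. Gr\"onwall's lemma gives $\Xb_n\le C_0(1+M^*)$ for a constant $C_0$, and therefore
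\[
\Xb_n\le2C_0\Big(1+\max_{0\le i\le n}\big(M_i^\gamma-\Xb_i/(2C_0)\big)\Big).
\]
The maximum has an exponential tail, because $\exp(M^\gamma/C_0-\Xb/(2C_0^2))$ is a martingale.

For the second claim, let $m$ be the last record time not exceeding $(k+l)/2$. By Proposition \ref{prop:D}, $m>k$ outside an event of probability at most $Ce^{-c/\eps}$. Suppose that $m>k$ and $\Xb_l-\Xb_k\le z$. Lemma \ref{lem:draw}$(i)$ and summation by parts give
\[
z\ge X_l-X_m\ge W_{l-m}\Big(\frac{\theta\delta}4-Cz-2\nu\max_{k\le i\le l}|M^\gamma_i-M^\gamma_k|\Big).
\]
Here $W_{l-m}\ge\delta K(T)/2$. For small $z$, the maximum is thus at least a constant $c'>0$, while $\sum_{k<i\le l}v_i\le z$. By the exponential martingale inequality, this has probability at most $2e^{-c'^2/(2z)}$. For the other values of $z$, it is enough to increase $C$.
\end{proof}

\subsection{Expansion of the Fourier--Laplace transform}

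Let $f,g$ be complex functions on $[0,T)$ which are constant on each cell $[t_j,t_{j+1})$. We call $(f,g)$ \emph{admissible} if
\[
|\Re g|\le2,\qquad\Re f+\tfrac12\big((\Re g)^2-\Re g\big)\le\delta_0,
\]
where $\delta_0\in(0,1]$ is a sufficiently small constant. Set $B:=1+\|f\|_\BV+\|g\|_\BV$ and
\[
Q(x):=f+\tfrac12(g^2-g)+(\rho\nu g-\lambda)x+\tfrac12\nu^2x^2 .
\]
We consider the Riccati--Volterra equation, its discrete version, and a linearized equation:
\begin{equation}\label{eq:ric}
\psi=K*F,\quad F=Q(\psi);\qquad\psi_h=K_h*F_h,\quad F_h=Q(\psi_h);\qquad\Psi=F+K*(a\Psi),
\end{equation}
where $a:=\rho\nu g-\lambda+\nu^2\psi$. The discrete equation is an explicit recursion over the cells. Finally, let
\[
I:=\int_0^T(V_0F+\theta\psi),\qquad I_h:=\int_0^T(V_0F_h+\theta\psi_h),\qquad J:=\int_0^T(\theta+V_0a)\Psi .
\]

\begin{proposition}\label{prop:ric}
For admissible $(f,g)$, the equations \eqref{eq:ric} have unique bounded solutions, and $|J|\le CB^N$. In the interior of the admissible set, $I$ and $J$ are holomorphic functions of the values of $f$ and $g$. If $\eps B^4\le c$, then
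\[
\|F_h\|_\BV\le CB^5,\qquad|I_h-I+b_nJ|\le CB^N(h+\eps^2).
\]
\end{proposition}

\begin{proof}
$(i)$ Let $\eps B^4\le c$. We show by induction over the cells that
\begin{equation}\label{eq:apriori}
\Re\psi_h\le1,\qquad|\psi_h|\le C_AB^2,
\end{equation}
where $C_A$ is the constant of Lemma \ref{lem:stab} for $A:=2\nu+\nu^2$. Write $Q(\psi_h)=Q(0)+\tilde a\psi_h$ with $\tilde a:=\rho\nu g-\lambda+\frac12\nu^2\psi_h$. On the cells where \eqref{eq:apriori} is known, $\Re\tilde a\le A$ and $\eps|\tilde a|^2\le1$. The value of $\psi_h$ on the next cell involves only these cells, so Lemma \ref{lem:stab}$(i)$ gives the second bound there. Moreover,
\[
\Re Q(\psi_h)\le\delta_0+\Re\tilde a\,\Re\psi_h-\tfrac12\big((\Im g)^2+2\rho\nu\Im g\Im\psi_h+\nu^2(\Im\psi_h)^2\big)\le\delta_0+\Re\tilde a\,\Re\psi_h .
\]
The real case of Lemma \ref{lem:stab}$(i)$ gives $\Re\psi_h\le C_A\delta_0\le1$ on the next cell.

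$(ii)$ Let $\nabla y:=y-y(\cdot-h)$. If $y$ is constant on the cells, then $\|\nabla y\|_1=h\|y\|_\BV$. We have $\nabla\psi_h=K_h*\nabla F_h$ and
\[
\nabla F_h=\nabla Q(0)+\rho\nu\,\psi_h(\cdot-h)\nabla g+\Big(\rho\nu g-\lambda+\tfrac12\nu^2\big(\psi_h+\psi_h(\cdot-h)\big)\Big)\nabla\psi_h .
\]
By \eqref{eq:apriori}, Lemma \ref{lem:stab} applies with $q=1$. It gives $\|\psi_h\|_\BV\le CB^3$, and then $\|F_h\|_\BV\le CB^5$.

Put $a_h:=\rho\nu g-\lambda+\nu^2\psi_h$, and let $\Psi_h=F_h+K_h*(a_h\Psi_h)$. Then
\[
\nabla\Psi_h=\nabla F_h+K_h*\big(\Psi_h(\cdot-h)\nabla a_h\big)+K_h*(a_h\nabla\Psi_h).
\]
Applying Lemma \ref{lem:stab}$(ii)$ to $\Psi_h$ with $q=\infty$, and to $\nabla\Psi_h$ with $q=1$, we get $\|\Psi_h\|_\BV\le CB^N$.

$(iii)$ Fix any admissible $(f,g)$ and refine the grid dyadically, so that eventually $\eps B^4\le c$. By Helly's theorem, $(\psi_h,\Psi_h)$ converges pointwise along a subsequence. By Lemma \ref{lem:cons} and dominated convergence, the limit solves the continuous equations in \eqref{eq:ric}. It inherits all the bounds above, and it is unique by Gr\"onwall's lemma. The quantities $I$ and $J$ are locally bounded limits of polynomials in the values of $f$ and $g$, so they are holomorphic.

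$(iv)$ Return to the original grid, with $\eps B^4\le c$, and let $y:=\psi_h-\psi$. Then $F_h-F=(a+\frac12\nu^2y)y$, and
\[
y=-(K-K_h)*F+K_h*\big((a+\tfrac12\nu^2y)y\big).
\]
Since $a+\frac12\nu^2y=\frac12(a+a_h)$, Lemmas \ref{lem:stab} and \ref{lem:cons} give $\|y\|_\infty\le CB^N\eps$. The function $\hat y:=y+b_n\Psi$ satisfies
\[
\hat y=\big(b_nF-(K-K_h)*F\big)+\tfrac12\nu^2K_h*y^2+b_n(K-K_h)*(a\Psi)+K_h*(a\hat y).
\]
The same lemmas give $\|\hat y\|_1\le CB^N(h+\eps^2)$. It remains to note that
\[
I_h-I+b_nJ=\int_0^T\big((\theta+V_0a)\hat y+\tfrac12V_0\nu^2y^2\big).\qedhere
\]
\end{proof}

We now relate these equations to the scheme. For any numbers $F_1,\dots,F_n$, put $\psi_k:=\sum_{k<i\le n}w_{i-k}F_i$. Since $v_k=\Delta X_k+\Delta D_k$, we have
\begin{equation}\label{eq:dual}
\sum_{k=1}^nF_kv_k=V_0h\sum_{k=1}^nF_k+\sum_{k=1}^n\psi_k\Delta Z_k+R,\qquad R:=\sum_{k=1}^n(F_k-F_{k+1})D_k,
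\end{equation}
with $F_{n+1}:=0$. For admissible $(f,g)$, let $f_k:=f(T-t_k)$, $g_k:=g(T-t_k)$ and $\gamma_k:=\rho\Re g_k$, and define
\[
\Lambda_n:=\sum_{k=1}^n(f_kv_k+g_k\Delta Y_k),\qquad G_n:=\exp\Big(-\frac{1-\rho^2}2\sum_{k=1}^n(\Im g_k)^2v_k\Big),\qquad\Theta_n:=\|G_n\|_{L^4(\P^\gamma)}\le1 .
\]
Let $\Xi$ be a function of $(\xi_k)$ which belongs to $L^2(\P^\gamma)$. Integrating out $(\xi_k^\bot)$ and then taking the modulus, we obtain
\begin{equation}\label{eq:tilt}
\big|\E[e^{\Lambda_n}\Xi]\big|\le\E^\gamma\big[e^{\delta_0\Xb_n}G_n|\Xi|\big]\le C\|G_n\Xi\|_{L^{4/3}(\P^\gamma)} .
\end{equation}
The last step uses Proposition \ref{prop:tails} and the smallness of $\delta_0$. The same computation for $(\Re f,\Re g)$ shows that $e^{\Lambda_n}\Xi$ is integrable.

\begin{proposition}\label{prop:transform}
There are constants $c,C,N$ such that, if $(f,g)$ is admissible and $\eps B^N\le c$, then
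\[
\big|\E[e^{\Lambda_n}]-e^I(1-b_nJ)\big|\le CB^N\rn\,\Theta_n,\qquad|e^I|\le C\,\Theta_n .
\]
\end{proposition}

\begin{proof}
Take $F_k:=F_h(T-t_k)$ in \eqref{eq:dual}, so that $\psi_k=\psi_h(T-t_k)$. Let $\Nc_0:=0$ and
\[
\Delta\Nc_k:=(\rho g_k+\nu\psi_k)\Delta M_k+\sqrt{1-\rho^2}\,g_k\Delta M_k^\bot-\tfrac12\big(g_k^2+2\rho\nu g_k\psi_k+\nu^2\psi_k^2\big)v_k .
\]
By the relation $F_h=Q(\psi_h)$ and \eqref{eq:dual},
\[
\Lambda_n-\Nc_n=\sum_{k=1}^n\big(F_kv_k-\psi_k\Delta Z_k+\theta h\psi_k\big)=I_h+R .
\]
We have $\sum_k|F_k-F_{k+1}|=\|F_h\|_\BV\le CB^5$. If $\eps B^5$ is small, Proposition \ref{prop:D} and convexity give
\[
\|R\|_{L^4(\P^\gamma)}\le CB^5\eps\kappa(\eps),\qquad\E^\gamma\big[e^{4|R|}\big]\le2 .
\]
In particular, $e^{\Nc_n}=e^{\Lambda_n-R-I_h}$ is $\P$-integrable. Integrating $e^{\Nc_k}$ with respect to $(\xi_k,\xi_k^\bot)$ gives $e^{\Nc_{k-1}}$. By Fubini's theorem and backward induction, $\E[e^{\Nc_n}]=1$, that is,
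\[
\E\big[e^{\Lambda_n-R}\big]=e^{I_h}.
\]
Apply \eqref{eq:tilt} to $\Xi=e^{-R}$ and to $\Xi=1-e^{-R}$. Since $|1-e^{-R}|\le|R|e^{|R|}$, H\"older's inequality yields
\[
|e^{I_h}|\le C\Theta_n,\qquad\big|\E[e^{\Lambda_n}]-e^{I_h}\big|\le CB^5\eps\kappa(\eps)\,\Theta_n .
\]
For suitable $N$ and $c$, Proposition \ref{prop:ric} gives $|I-I_h|\le1$ and $|1-e^{I-I_h}(1-b_nJ)|\le CB^N(h+\eps^2)$. Both claims follow.
\end{proof}

\subsection{A lower bound on the drawdown}

\begin{proposition}\label{prop:lower}
Let $K$ be the kernel \eqref{eq:frac} with $\alpha\in(0,1)$. There is an index $k$ with $T-5\eps\le t_k\le T$ and $\E[D_k]\ge c\,\eps^{1+\alpha}$.
\end{proposition}

\begin{proof}
Here $\eps\asymp h^\alpha$, so $h=o(\eps)$, and $\kappa(\eps)\asymp\eps^\alpha$. We construct a measure $\P^\gamma$ of bounded entropy under which $\Xb$ grows only by $O(\eps^2)$ over a time window of length of order $\eps$. We then show that this forces a long drawdown.

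$(i)$ \emph{A test function.} Let $\ell_r:=P_r/w_1$. Lemma \ref{lem:renewal}, \eqref{eq:w} and the inequality $jp_j\le2P_{\lfloor j/2\rfloor}$ give
\begin{equation}\label{eq:ptail}
\ell_r\le Ct_{r+1}^{-\alpha},\qquad p_j/w_1\le Ch\,t_j^{-1-\alpha}.
\end{equation}
Fix $c_1\in(0,1]$ such that $2\nu^2c_1/\eps\le\bar\lambda$ for all $n$. For a constant $C_1\ge1$ to be chosen, let
\[
\omega(s):=c_1\eps\,(s\vee\eps)^{-2}+C_1(s\vee\eps)^{-(1+\alpha)/2},\qquad\vartheta(s):=\big((s/\eps)\wedge1\big)\,\omega(s).
\]
Then $h\sum_{j\le n}\vartheta(t_j)\le\int_0^T\omega\le CC_1$. Define $\Phi_0,\dots,\Phi_{n-1}$ by
\begin{equation}\label{eq:Phi}
\Phi_{j-1}:=\frac1{w_1}\Big(\vartheta(t_j)-\sum_{i=1}^jp_i\vartheta(t_{j-i})\Big)=\sum_{r=0}^{j-1}\ell_r\big(\vartheta(t_{j-r})-\vartheta(t_{j-r-1})\big).
\end{equation}
By \eqref{eq:renewal}, $\vartheta(t_j)=\sum_{i=1}^jw_i\Phi_{j-i}$. We claim that, for a suitable $C_1$ and with $\Phi_{-1}:=0$,
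\begin{equation}\label{eq:claims}
\Phi_j\ge-\tfrac12\nu^2\vartheta(t_j)^2,\qquad h\sum_{j<n}\Phi_j\le C,\qquad\sum_{j<n}|\Phi_j-\Phi_{j-1}|\le C\eps^{-1-\alpha}.
\end{equation}

If $t_j\le\eps$, then $\Phi_{j-1}\ge0$, because $\vartheta$ increases on $[0,\eps]$. Let $s=t_j>\eps$. For $t\le s/2$, we have $\vartheta(s-t)-\vartheta(s)\le\omega(s-t)-\omega(s)\le Ct\,\vartheta(s)/s$. Using \eqref{eq:ptail} and splitting the sum at $t_i=s/2$, we get
\[
-\Phi_{j-1}\le Ch\sum_{i=1}^jt_i^{-1-\alpha}\big(\vartheta(s-t_i)-\vartheta(s)\big)_+\le Cs^{-\alpha}\vartheta(s)+CC_1s^{-1-\alpha}\le\frac C{C_1}\vartheta(s)^2 .
\]
The last step uses $\vartheta(s)\ge C_1s^{-(1+\alpha)/2}$, and $C$ does not depend on $C_1$. Since $\vartheta(t_j)\le2\vartheta(t_{j-1})$, the first claim holds for a large $C_1$, which we now fix.

The second claim follows from $\sum_{j<n}\Phi_j=\sum_{r<n}\ell_r\vartheta(t_{n-r})$, by splitting the sum at $r=n/2$.

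For the third, note that the absolute first differences of $(\vartheta(t_j))_{j\le n}$ sum to at most $C/\eps$, and its absolute second differences sum to at most $Ch/\eps^2$. Split the last sum in \eqref{eq:Phi} at $r=\eps/h$. The sequence $\ell_r\one_{r<\eps/h}$ has sum at most $C\eps^{1-\alpha}/h$. By monotonicity, the sequence $\ell_r\one_{r\ge\eps/h}$ has variation at most $C\eps^{-\alpha}$. Each of the two convolutions therefore has variation at most $C\eps^{-1-\alpha}$.

$(ii)$ \emph{The change of measure.} Use \eqref{eq:dual} with $F_k:=\Phi_{n-k}$, so that $\psi_k=\vartheta(T-t_k)$, and let $\gamma_k:=-\nu\psi_k$. Then $\lambda_k=\lambda+\nu^2\psi_k$. Since $\alpha<1$, condition \eqref{eq:gamma} holds for large $n$. Taking expectations in \eqref{eq:dual}, and using \eqref{eq:claims} and Proposition \ref{prop:D}, we obtain
\[
\frac{\nu^2}2\sum_k\psi_k^2\,\E^\gamma[v_k]\le\sum_k(F_k+\lambda_k\psi_k)\,\E^\gamma[v_k]=h\sum_k(V_0F_k+\theta\psi_k)+\E^\gamma[R]\le C .
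\]
The left-hand side is the relative entropy $\mathrm{Ent}(\P^\gamma|\P)$. Also, $\psi_k\ge c/\eps$ when $\eps\le T-t_k\le4\eps$. With $x_k:=(v_k/\eps^2)\wedge1$, we conclude that
\begin{equation}\label{eq:window}
\mathrm{Ent}(\P^\gamma|\P)\le C,\qquad\sum_{\eps\le T-t_k\le4\eps}\E^\gamma[x_k]\le C .
\end{equation}

$(iii)$ \emph{A long drawdown.} Let $y_m:=\one_{D_m=0}\,(h/\eps+\sqrt{x_m})$. This variable is $\Fc_{m-1}$-measurable, and $\sqrt{x_m}\le y_m\le2$. If $D_m=0$ and $\xi_m^\gamma\ge1$, Lemma \ref{lem:draw}$(ii)$ gives $v_{m+1}\ge w_1(\theta h+\nu\sqrt{v_m})$, and so $x_{m+1}\ge cy_m$. Using this twice, we get
\[
\E^\gamma[\sqrt{y_m}]\le C\,\E^\gamma[\sqrt{x_{m+1}}]\le C\,\E^\gamma[y_{m+1}]\le C\,\E^\gamma[x_{m+2}].
\]
Let $s_m:=\one_{D_m=0}\,(L_m+1)h/\eps$ be the rescaled time to the next record. Since $L_m\le2|U_m|/(\theta h)$, we have $s_m\wedge1\le Cy_m(1+|\xi_m^\gamma|)$. Let $\Jc:=\{m:2\eps\le T-t_m\le4\eps\}$. By \eqref{eq:window}, there is a constant $C_2\ge1$ such that
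\[
\E^\gamma\Big[\sum_{m\in\Jc}\sqrt{s_m\wedge1}\Big]\le C_2 .
\]
The blocks $\{m,\dots,m+L_m\}$, for $m$ a record time, partition the positive integers. Put $c_2:=(2C_2)^{-2}$, and let $E$ be the event that some block with $s_m>c_2$ meets $\Jc$. Outside $E$, we have $\sum_{m\in\Jc}s_m\ge2-h/\eps-c_2\ge1$, and hence $\sum_{m\in\Jc}\sqrt{s_m\wedge1}\ge c_2^{-1/2}=2C_2$. By Markov's inequality, $\P^\gamma[E]\ge\frac12$.

$(iv)$ \emph{Conclusion.} Let $l:=\lfloor c_2\eps/(4h)\rfloor$ and $\Jc':=\{k:\eps\le T-t_k\le5\eps\}$. On $E$, the set $\Jc'$ contains $3l$ consecutive indices from $\{m+1,\dots,m+L_m\}$, for some record time $m$. Each of the middle $l$ indices has the form $m+r$ with $l\le r\le L_m-l$. By Lemma \ref{lem:draw},
\[
D_{m+r}=W_r(U_m-\beta_{m,r})\ge W_l(\beta_{m,r+l}-\beta_{m,r})\ge W_l\,\theta hl/2\ge c\,\eps^{1+\alpha}.
\]
Thus $E$ is contained in the event $E'$ that the average of $D_k$ over $\Jc'$ is at least $c\,\eps^{1+\alpha}$. The entropy inequality
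\[
\P^\gamma[E']\,\log\big(1/\P[E']\big)\le\mathrm{Ent}(\P^\gamma|\P)+\log2
\]
and \eqref{eq:window} give $\P[E']\ge c$, which proves the proposition.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:sharp}}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
$(i)$ By Proposition \ref{prop:D}, $\P[\max_{k\le n}D_k>z]\le2ne^{-cz/\eps}$, which tends to $0$ by \eqref{eq:w}. Since $v_k$ is $\Fc_{k-1}$-measurable, we may realize $(M_k,M_k^\bot)$ as a planar Brownian motion evaluated at $\Xb_k$. Proposition \ref{prop:tails} then shows that $\max_{k\le n}|Z_k|$ is tight. If $Z^n$ is the step function equal to $Z_k$ on $[t_k,t_{k+1})$, then
\[
\big|X_k-V_0t_k-(K*Z^n)(t_k)\big|\le b_n\max_{i\le n}|Z_i| .
\]
Convolution with $K\in L^1$ maps bounded subsets of $L^\infty$ to relatively compact subsets of $C([0,T])$. Hence $X^n$ and $\Xb^n$ are tight, and so are $M^n$ and $M^{n\bot}$.

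In any limit $(X,M,M^\bot)$, the process $X$ is non-decreasing and solves the second equation of \eqref{eq:model}. The sequences $M_k$, $M_k^\bot$, $M_k^2-\Xb_k$, $(M_k^\bot)^2-\Xb_k$ and $M_kM_k^\bot$ are martingales, bounded in $L^2$ uniformly in $n$. Their limits are therefore martingales in the filtration of $(X,M,M^\bot)$. The limit is thus a weak solution, and we conclude by uniqueness in law.

$(ii)$ Take $f,g$ purely imaginary, such that $f_k,g_k$ are constant for $t_k$ in each $(T_{j-1},T_j]$ and vanish for $t_k>T_d$. Then $\E[e^{\Lambda_n}]$ is the characteristic function of the increments of $(Y^n,\Xb^n)$ between the dates. By $(i)$ and Proposition \ref{prop:transform}, applied along dyadic refinements of the grid, $e^I$ is the corresponding function for $(Y,X)$. We claim that
\[
\big|\E[e^{\Lambda_n}]-e^I(1-b_nJ)\big|\le CB^{3N}\rn
\]
at all frequencies. If $\eps B^N\le c$, this is Proposition \ref{prop:transform}. Otherwise, the left-hand side is at most $CB^N\le CB^{3N}\eps^2$. Integrating against the Fourier transform of $\varphi$ gives the expansion with $\Xb^n$ in place of $X^n$. By Proposition \ref{prop:D}, replacing $\Xb^n$ by $X^n$ costs $O(\eps\kappa(\eps))$.

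$(iii)$ Let $\eta:=\delta_0/4$, and let $z=x+iu\in\mathbb C^d$ with $x\in[-2\eta,1+2\eta]^d$. Take $f=0$, $g_k=z_j$ for $T_{j-1}<t_k\le T_j$, and $g_k=0$ for $t_k>T_d$. This pair lies in the interior of the admissible set, and $B\asymp1+|u|$. Moreover, $\Lambda_n=z\cdot\mathbf y^n$, where $\mathbf y^n:=(Y^n_{T_j}-Y^n_{T_{j-1}})_{1\le j\le d}$. Define $\mathbf y$ in the same way from $Y$.

Let $\chi:=\min_j(\Xb^n_{T_j}-\Xb^n_{T_{j-1}})$ and $\Omega_n:=\{\chi\ge\eps\}$. As $|\rho|<1$, we have $G_n\le e^{-c|u|^2\chi}$. We distinguish the cases $\chi>1/|u|$ and $\eps\le\chi\le1/|u|$, the second of which requires $|u|\le1/\eps$. Proposition \ref{prop:tails} then gives
\[
\|G_n\one_{\Omega_n}\|_{L^4(\P^\gamma)}\le Ce^{-c|u|},\qquad\P^\gamma[\Omega_n^c]\le Ce^{-c/\eps}.
\]
Hence $\Theta_n\le Ce^{-c|u|}+Ce^{-c/\eps}$ and, by \eqref{eq:tilt},
\begin{equation}\label{eq:split}
\big|\E[e^{\Lambda_n}\one_{\Omega_n}]\big|\le Ce^{-c|u|},\qquad\big|\E[e^{\Lambda_n}\one_{\Omega_n^c}]\big|\le Ce^{-c/\eps}.
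\end{equation}
Refining the grid in Proposition \ref{prop:transform}, we also get $|e^I|\le Ce^{-c|u|}$, and thus $|Je^I|\le Ce^{-c|u|}$. It follows that
\begin{equation}\label{eq:tube}
\big|\E[e^{z\cdot\mathbf y^n}\one_{\Omega_n}]-e^I(1-b_nJ)\big|\le C\rn\,e^{-c|u|}.
\end{equation}
Indeed, if $\eps B^N\le c$, then $|u|\le C/\eps$, and we use Proposition \ref{prop:transform} and the second bound in \eqref{eq:split}. Otherwise, each term is at most $Ce^{-c|u|}\le CB^{2N}\eps^2e^{-c|u|}$, and we decrease $c$.

Let $\mathfrak p_n$ and $\mathfrak p$ be the densities of $\P[\{\mathbf y^n\in\cdot\}\cap\Omega_n]$ and of the law of $\mathbf y$. They exist because the Fourier transforms are integrable. Define the real function
\[
\mathfrak q(y):=-\frac1{(2\pi)^d}\int_{\R^d}e^{-z\cdot y}J(z)e^{I(z)}\,du .
\]
By Cauchy's theorem, this integral does not depend on $x$, and the same holds for the inversion integrals of $\mathfrak p_n$ and $\mathfrak p$. Choose $x_j=1+2\eta$ if $y_j\ge0$, and $x_j=-2\eta$ otherwise. By \eqref{eq:tube},
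\[
|\mathfrak q(y)|+\rn^{-1}\big|\mathfrak p_n(y)-\mathfrak p(y)-b_n\mathfrak q(y)\big|\le C\exp\Big(-\sum_j\big((y_j)_++2\eta|y_j|\big)\Big).
\]
Let $\mu$ be the image of $\mathfrak q(y)\,dy$ under the map $y\mapsto s=(S_0e^{y_1+\dots+y_j})_{1\le j\le d}$. The payoffs in the statement satisfy $|\varphi(s)|\le C\exp\sum_j((y_j)_++\eta|y_j|)$, so we can integrate the last bound against $|\varphi|$. Finally, $\E[|\varphi(\mathbf S^n)|\one_{\Omega_n^c}]\le Ce^{-c/\eps}\le C\rn$, by \eqref{eq:split} with real $z$.
\end{proof}

To prove that $\mu\ne0$, we compute a derivative of $J$. For $a_0\in\R$, let $\Ec_{a_0}$ be the continuous solution of $\Ec_{a_0}=1+a_0K*\Ec_{a_0}$. It is strictly positive. This is clear if $a_0\ge0$. If $a_0<0$, then $1-\Ec_{a_0}$ is the primitive of the resolvent of the second kind of $|a_0|K$, which is a nonzero completely monotone function with integral at most $1$ \cite[Theorem 5.3.1]{GLS}.

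Let $f,g$ be constant in time and depend affinely on a scalar $x$. Suppose that $Q(0)$ vanishes at $x=x_0$, with derivative $\dot Q$, and let $a_0$ be the value of $\rho\nu g-\lambda$ at $x_0$, assumed real. At $x_0$ we have $\psi=F=\Psi=0$. Differentiating \eqref{eq:ric} gives $\dot F=\dot Q+a_0K*\dot F$ and $\dot\Psi=\dot F+a_0K*\dot\Psi$. Hence $\dot F=\dot Q\,\Ec_{a_0}$ and $1*\dot\Psi=\Ec_{a_0}*\dot F$, so that
\begin{equation}\label{eq:Jprime}
J'(x_0)=\dot Q\,(\theta+V_0a_0)\,(\Ec_{a_0}*\Ec_{a_0})(T).
\end{equation}

This also proves \eqref{eq:swap}. Take $f=x$ and $g=0$, with $x$ in a small complex disc around $0$. Proposition \ref{prop:transform} and Cauchy's formula give $\E[\Xb^n_T]=I'(0)-b_nJ'(0)+O(\rn)$, and $I'(0)=\E[X_T]$ by uniform integrability. For the kernel \eqref{eq:frac}, the Laplace transform of $\Ec_{-\lambda}*\Ec_{-\lambda}$ is $s^{-2}(1+\lambda s^{-\alpha})^{-2}$, which yields the series in \eqref{eq:swap}. It remains to use \eqref{eq:zeta} and $\E[D_n]=O(\rn)$.

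\begin{proof}[Proof of Theorem \ref{thm:sharp}]
$(i)$ Since $K$ is unbounded, $h=o(\eps)$. By Lemma \ref{lem:cons}, $b_n\asymp\eps$, and so $\rn=o(b_n)$. By Theorem \ref{thm:main}$(iii)$, it is enough to show that $\mu\neq0$.

Suppose that $\mu=0$. Then $J(z)=0$ for imaginary $z$. By analytic continuation, this also holds for $z=(x,\dots,x)$ with $x$ in a neighbourhood of $[0,1]$. For such $z$, the solutions of \eqref{eq:ric} vanish on $[0,T-T_d)$, and $g=x$ afterwards. Thus \eqref{eq:Jprime} applies, with $T_d$ in place of $T$, at $x_0=0$ and at $x_0=1$, where $\dot Q=-\frac12$ and $\dot Q=\frac12$ respectively. It gives $\theta-\lambda V_0=0$ and $\theta+(\rho\nu-\lambda)V_0=0$. Hence $\theta=\lambda V_0$ and $\rho=0$, which is excluded.

$(ii)$ This follows from Propositions \ref{prop:D} and \ref{prop:lower}.

$(iii)$ Let $z(t):=\theta t-\lambda\E[X_t]$. By \eqref{eq:model}, $z(t)=(\theta-\lambda V_0)t-\lambda(K*z)(t)$, so $z'=(\theta-\lambda V_0)\Ec_{-\lambda}$. Let
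\[
e_k:=\E[\Xb^n_{t_k}]-\E[X_{t_k}]=-2\big(\E[\log S^n_{t_k}]-\E[\log S_{t_k}]\big).
\]
Taking expectations in \eqref{eq:model} and \eqref{eq:scheme}, we find
\begin{equation}\label{eq:mean}
e_k+\lambda\sum_{i<k}w_{k-i}e_i=\E[D_k]-(\Upsilon_h*z')(t_k).
\end{equation}
For averaged weights, $\|\Upsilon_h\|_1\le Ch$ by Lemma \ref{lem:cons}. The right-hand side of \eqref{eq:mean} is therefore $O(\rn)$, and Gr\"onwall's lemma gives $\max_{k\le n}|e_k|\le C\rn$.

We claim that the right-hand side of \eqref{eq:mean} has modulus at least $c\,\rn$ at some $t_k\in[T/2,T]$. If $\alpha+\alpha^2<1$, this follows from Proposition \ref{prop:lower}. If $\alpha+\alpha^2>1$ and $\theta\ne\lambda V_0$, take $k=n$. In this case $\E[D_n]=o(h)$, the function $z'$ has constant sign and is bounded away from $0$, and $\int_0^T\Upsilon_h\ge TK(T)h/2$.

For this $k$ and $\delta\le T/8$, the terms with $t_i<\delta$ contribute at most $C(\delta+h)K(T/4)\,\rn$ to the left-hand side of \eqref{eq:mean}. The constants in this proof do not depend on $\delta$. For small $\delta$, it follows that $(1+\lambda\kappa(T))\max_{\delta\le t_i\le T}|e_i|\ge c\,\rn/2$.
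\end{proof}

\end{document}
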